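# Strategyproof Social Decision Schemes on Condorcet Domains: A Complete Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbard proved that a social decision scheme (SDS) is strategyproof on the full domain of preferences if and only if it is a mixture of unilaterals and duples. On the Condorcet domain, which contains the profiles with a Condorcet winner, Brandt, Lederer, and Tausch characterized the strategyproof SDSs under two further assumptions: the SDS is non-imposing and the number of voters $n$ is odd. We remove both assumptions. For odd $n$, an SDS on the Condorcet domain is strategyproof if and only if it is a mixture of unilaterals, duples, the Condorcet rule, and one further SDS, which randomizes in proportion to capped Copeland scores. The same holds for even $n$ when majority ties are broken by a fixed order. For even $n$ without tie-breaking, the strategyproof SDSs are obtained by choosing, for each possible Condorcet winner, a mixture of unilaterals and duples, subtracting a constant from the probability of the winner, and rescaling. Finally, we show that Gibbard's theorem holds on every connected strict superset of the (tie-breaking) Condorcet domain, and we give a necessary and sufficient condition for it to hold on an arbitrary superset.

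## 1 Introduction

A voting rule can only reflect the preferences of the agents if they have no reason to misreport them. This requirement, called strategyproofness, is hard to meet: by the Gibbard–Satterthwaite theorem [8, 12], a deterministic strategyproof rule with at least three possible outcomes is dictatorial. Gibbard [9] later determined all strategyproof *randomized* rules, or social decision schemes (SDSs). They are the mixtures of *unilaterals*, which consult only one voter, and *duples*, which choose between only two alternatives. His random dictatorship theorem is the special case of non-imposing SDSs, which give every alternative probability 1 in some profile.

More is possible on the Condorcet domain, where the Condorcet rule is strategyproof. For an odd number of voters $n$, Campbell and Kelly [4] showed that it is the only deterministic rule on this domain that is strategyproof, non-imposing, and non-dictatorial. Brandt, Lederer, and Tausch [3] extended this result to SDSs: for odd $n$, the strategyproof and non-imposing SDSs are the mixtures of random dictatorships and the Condorcet rule. This is the counterpart of the random dictatorship theorem. However, non-imposition excludes most strategyproof SDSs, including the randomized Borda and Copeland rules.

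In this paper, we prove the counterpart of Gibbard's general theorem. One might expect that it suffices to add the Condorcet rule to the unilaterals and duples. This is false, but exactly one SDS is missing. We call it the *capped Copeland rule*: it removes one point from the Copeland score of the Condorcet winner and then randomizes in proportion to the scores. With three alternatives, it tosses a fair coin between the two alternatives that are not the Condorcet loser.

For even $n$, the same characterization holds on the tie-breaking Condorcet domains introduced in [3]. We also characterize the strategyproof SDSs on the Condorcet domain itself for even $n$, a case for which Brandt et al. did not expect a concise answer. Lastly, we determine on which larger domains only unilaterals and duples remain.

In summary, we describe all strategyproof SDSs on the Condorcet domain for every number $n\ge3$ of voters and $m\ge 3$ of alternatives, with no further axiom. Our results imply Theorems 1 and 2 of [3]. Table 1 compares them with earlier work.

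| Domain | Strategyproof and non-imposing SDSs | All strategyproof SDSs |
|---|---|---|
| Full domain | Random dictatorships [9] | Gibbard SDSs [9] |
| Connected strict supersets of $\mathcal D^*$ | Random dictatorships [3] | *Gibbard SDSs (Theorem 1)* |
| $\mathcal D^*$ | Mixtures of random dictatorships and the Condorcet rule [3] | *Mixtures of Gibbard SDSs, the Condorcet rule, and the capped Copeland rule (Theorem 1)* |
| Condorcet domain, even $n$ | *Special case of Theorem 2* | *One shifted and rescaled Gibbard SDS per winner (Theorem 2)* |

**Table 1:** Gibbard SDSs are the mixtures of unilaterals and duples. $\mathcal D^*$ is the Condorcet domain for odd $n$ and a tie-breaking Condorcet domain for even $n$. Italics mark new results.

## 2 Related Work

Strategyproof SDSs have been studied on many restricted domains, such as that of single-peaked preferences [6], and there are general conditions under which a domain admits only random dictatorships [5]. This work concerns Cartesian domains and usually assumes unanimity. Without such an assumption, the main results concern the full domain. Barberà [1] described the anonymous and neutral strategyproof SDSs, and Brandt, Lederer, and Romen [2] determined how much probability a strategyproof SDS can guarantee to Condorcet winners. Recently, Molnar [11] studied manipulations that preserve the Smith set.

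On the Condorcet domain, deterministic rules were analyzed by Campbell and Kelly [4] for odd $n$ and by Merrill [10] for even $n$. The survey [7] covers further variants. To our knowledge, [3] is the only earlier characterization of strategyproof SDSs on this domain.

We borrow several ideas from [3]. Our Lemma 3 is a version of their connectedness lemma. Like them, we create a Condorcet winner by raising one alternative while the upper contour sets of another stay fixed. They also noticed that the Condorcet rule can have negative weight when $n$ is even and $m=3$. The analysis of how the effect of one voter's swap depends on the other voters goes back to Gibbard [9]. The main new step is Lemma 4, and Gibbard's theorem is the only external result on which our theorems rely.

## 3 Preliminaries

There is a set $N=\{1,\dots,n\}$ of $n\ge3$ voters and a set $A$ of $m\ge3$ alternatives. Let $\mathcal R$ be the set of strict linear orders on $A$. A *profile* $R\in\mathcal R^N$ assigns an order $\succ_i$ to each voter $i$, and we write $N_R(x,y)=\{i: x\succ_i y\}$. A *domain* is a set of profiles.

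An *SDS* $f$ on a domain $\mathcal D$ maps each $R\in\mathcal D$ to a lottery over $A$. We write $f(R,x)$ for the probability of $x$ and $f(R,X)=\sum_{x\in X}f(R,x)$. The lottery $\delta_x$ puts probability 1 on $x$. A *mixture* is a convex combination with weights that do not depend on the profile. An SDS is *non-imposing* if every $\delta_x$ is in its range.

### 3.1 Strategyproofness and Gibbard's Theorem

Two profiles are *$i$-neighbors* if they agree for all voters other than $i$. An *upper contour set* of $\succ_i$ consists of the $k$ best alternatives of $\succ_i$ for some $k\ge0$. An SDS $f$ on $\mathcal D$ is *strategyproof* if $f(R,X)\ge f(R',X)$ for all voters $i$, all $i$-neighbors $R,R'\in\mathcal D$, and all upper contour sets $X$ of $\succ_i$. Mixtures and restrictions of strategyproof SDSs are strategyproof. Applying the definition in both directions gives

$$f(R,X)=f(R',X)\quad\text{if $X$ is an upper contour set of both $\succ_i$ and $\succ_i'$.}\tag{1}$$

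In particular, $f(R,x)=f(R',x)$ if voter $i$ ranks the same alternatives above $x$ in both profiles.

If voter $i$ ranks $x$ directly above $y$ in $R$, then $R^{i:yx}$ is the profile in which $i$ has *swapped* them. If $f$ is strategyproof and both profiles are in its domain, the swap shifts a non-negative amount of probability from $x$ to $y$ and changes nothing else. We call a map $h:\mathcal R^N\to\mathbb R^A$ *swap-monotone* if it has this property for every swap. For SDSs, this is the conjunction of localizedness and non-perversity.

A *unilateral* is a strategyproof SDS on $\mathcal R^N$ that depends on only one voter. A *duple* is a strategyproof SDS on $\mathcal R^N$ whose lotteries are supported on a fixed pair of alternatives. A *random dictatorship* is a mixture of the rules that select the favorite alternative of a fixed voter.

**Gibbard's theorem [9].** *For an SDS on $\mathcal R^N$, the following are equivalent: it is strategyproof; it is swap-monotone; it is a mixture of unilaterals and duples. If such an SDS is non-imposing, it is a random dictatorship.*

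We call these SDSs, and their restrictions to smaller domains, *Gibbard SDSs*. If $h$ is swap-monotone, then $h(R,A)$ is constant, and $h(\cdot,x)$ attains its minimum at a profile in which all voters rank $x$ last. If these minima are non-negative, $h$ is therefore a non-negative multiple of a Gibbard SDS.

### 3.2 Condorcet Domains

An alternative $x$ is the *Condorcet winner* in $R$ if $|N_R(x,y)|>n/2$ for all $y\ne x$. Let $\mathcal D_C^x$ be the set of these profiles. The *Condorcet domain* is $\mathcal D_C=\bigcup_x\mathcal D_C^x$.

To treat both parities together, we fix an order $\rhd\in\mathcal R$ and define

$$q(x,y)=\begin{cases}(n+1)/2&\text{if $n$ is odd,}\\ n/2&\text{if $n$ is even and }x\rhd y,\\ n/2+1&\text{if $n$ is even and }y\rhd x.\end{cases}$$

Note that $2\le q(x,y)\le n-1$ and $q(x,y)+q(y,x)=n+1$. We say that $x$ *beats* $y$ if $|N_R(x,y)|\ge q(x,y)$, so exactly one alternative of each pair beats the other. An alternative *wins* if it beats all others.

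Let $\mathcal D^*$ be the set of profiles with a winner. For odd $n$, this is $\mathcal D_C$. For even $n$, it is the *tie-breaking Condorcet domain* of [3]. In both cases $\mathcal D^*\ne\mathcal R^N$: if $a\rhd b\rhd c$, let $\lfloor n/2\rfloor$ voters each report $c,a,b,\dots$ and $b,c,a,\dots$, and let the remaining voter, if there is one, report $a,b,c,\dots$

The *(tie-breaking) Condorcet rule* $\mathit{COND}$ on $\mathcal D^*$ gives probability 1 to the winner. The *Copeland score* $s(R,x)$ is the number of alternatives that $x$ beats. With $\kappa=\binom m2-1$, the *capped Copeland rule* on $\mathcal D^*$ is

$$\mathit{CAP}(R,x)=\frac{\min\{s(R,x),\,m-2\}}{\kappa}=\frac{s(R,x)-\mathit{COND}(R,x)}{\kappa}.$$

### 3.3 Positions and Squares

Fix $x\in A$ and view $P_x=N\times(A\setminus\{x\})$ as a grid with one row per voter and one column per alternative. The *position* of $x$ in $R$ is

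$$M_x(R)=\{(i,y)\in P_x: x\succ_i y\}.$$

For $M\subseteq P_x$, let $M^y=\{i:(i,y)\in M\}$. We call $M$ *winning* if $|M^y|\ge q(x,y)$ for all $y\neq x$, and *losing* otherwise. Thus $x$ wins if and only if its position is winning.

A domain $\mathcal D\supseteq\mathcal D^*$ is *anchored* if, for all $R\in\mathcal D$ and $x\in A$, some sequence of neighbors in $\mathcal D$ leads from $R$ to $\mathcal D^*$ without changing the position of $x$. The connectedness condition of [3] requires, among other things, such a sequence between any two profiles in which $x$ has the same position. By Lemma 3 below, every connected superset of $\mathcal D^*$ is therefore anchored.

A *line* is a subset of a single row or a single column. Two entries of $P_x$ are *independent* if they lie in different rows and different columns. Every set that is not a line contains two independent entries. A *square* $(M;e,e')$ consists of a set $M\subseteq P_x$ and independent entries $e,e'\in M$. For a real function $F$, put

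$$\square F(M;e,e')=F(M)-F(M-e)-F(M-e')+F(M-e-e').$$

A function on the subsets of $P_x$ is *separable* if this expression vanishes for all squares.

The *type* of a swap from $R$ to $R^{i:yx}$ is the tuple $(i,x,y,L,S)$, where $L$ is the set of alternatives that $i$ ranks below both $x$ and $y$, and $S=N_R(x,y)$.

**Lemma 1.** *Every real function on the lines of $P_x$ has a separable extension. If $G$ is separable, then the change of $G(M_x(\cdot))$ under a swap that involves $x$ depends only on the type of the swap.*

**Proof.** Let $F$ be defined on lines. After subtracting a constant, we may assume $F(\emptyset)=0$. Put

$$G(M)=\sum_{\text{rows }\rho}F(M\cap\rho)+\sum_{\text{columns }\sigma}F(M\cap\sigma)-\sum_{e\in M}F(\{e\}).$$

This function agrees with $F$ on lines. It is separable because it is a sum of functions that each depend on only one row or one column.

Now let $G$ be any separable function and $(i,y)\in M$. Deleting an entry outside row $i$ and column $y$ does not change $G(M)-G(M-(i,y))$. This difference thus depends only on row $i$ and column $y$ of $M$. Both are determined by the type of the swap, whether $x$ moves down or up. ∎

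A square $(M;(i,y),(j,z))$ is *realized* in $\mathcal D$ if there is a profile $R$ with the following properties:

- $M_x(R)=M$;
- voter $i$ ranks $y$ directly below $x$, and voter $j$ ranks $z$ directly below $x$;
- $R$ and the three profiles obtained by performing one or both of these swaps lie in $\mathcal D$.

**Lemma 2.** *Let $f$ be strategyproof on $\mathcal D$ with $f(R,x)=F(M_x(R))$ for all $R\in\mathcal D$. Then $\square F$ vanishes on every square that is realized in $\mathcal D$.*

**Proof.** Form the alternating sum of the four lotteries. Its coordinates add up to $0$. For $v\ne x$, one of the two swaps does not involve $v$, so the coordinate of $v$ is $0$. The coordinate of $x$ is therefore $0$ as well. ∎

## 4 Characterizations

We first characterize the strategyproof SDSs on $\mathcal D^*$ and its anchored supersets (Section 4.1). We then turn to the Condorcet domain for even $n$ (Section 4.2) and to arbitrary supersets (Section 4.3). The full proofs of Lemmas 3 and 4 are in the appendix.

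### 4.1 Results for the (tie-breaking) Condorcet domain

We need two lemmas. The first reduces an SDS to $m$ functions on grids.

**Lemma 3.** *Let $x\in A$. Every $M\subseteq P_x$ is the position of $x$ in some profile of $\mathcal D^*$. If $f$ is strategyproof on $\mathcal D^*$, there is a unique function $F_x$ with $f(R,x)=F_x(M_x(R))$ for all $R\in\mathcal D^*$.*

**Proof sketch.** If $M$ is losing, a suitable alternative wins once it is raised as far as $M$ permits. If two alternatives can win in this way, raising both lets us pass from one to the other inside $\mathcal D^*$. ∎

On the full domain, every square is realized and $F_x$ is separable. The second lemma shows that removing the profiles without a winner frees only a single number.

**Lemma 4.** *Let $f$ be strategyproof on $\mathcal D^*$ and $x\in A$. There are a separable function $G_x$ and a number $\gamma_x\in\mathbb R$ such that $F_x(M)=G_x(M)$ if $M$ is losing and $F_x(M)=G_x(M)+\gamma_x$ if $M$ is winning.*

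**Proof sketch.** Let $G_x$ be separable and agree with $F_x$ on lines. Every losing set that is not a line is the largest set of a realized square, so $F_x-G_x$ vanishes on losing sets by induction. Squares with two winning and two losing sets then show that $F_x-G_x$ takes the same value on all minimal winning sets. A second induction extends this value to all winning sets. ∎

We can now prove the main result.

**Theorem 1.** *Let $\mathcal D^*$ be the Condorcet domain if $n\ge3$ is odd, and a tie-breaking Condorcet domain if $n\ge4$ is even. The following claims hold.*

1. *An SDS on $\mathcal D^*$ is strategyproof if and only if it is a mixture of unilaterals, duples, $\mathit{COND}$, and $\mathit{CAP}$. At most one of the last two SDSs is needed.*
2. *Assume $\mathcal D\supsetneq\mathcal D^*$ is anchored. An SDS on $\mathcal D$ is strategyproof if and only if it is a mixture of unilaterals and duples.*

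**Proof of Claim (1).** For the direction from right to left, it suffices to show that $\mathit{COND}$ and $\mathit{CAP}$ are strategyproof. Let $R,R'\in\mathcal D^*$ be $i$-neighbors with winners $w,w'$, and let $X$ be an upper contour set of $\succ_i$. In $R$, voter $i$ prefers every $x\in X$ to every $y\notin X$. Hence, if such an $x$ beats such a $y$ in $R'$, it does so in $R$. In particular, $w'\in X$ implies $w\in X$, so $\mathit{COND}$ is strategyproof.

Next, $s(R,X)$ equals $\binom{|X|}2$ plus the number of victories of members of $X$ over non-members. Thus $s(R,X)\ge s(R',X)$. If $w\in X$ and $w'\notin X$, this inequality is strict, because $w$ beats $w'$ in $R$ but not in $R'$. It follows that $\mathit{CAP}(R,X)\ge\mathit{CAP}(R',X)$ in all cases.

For the converse, let $f$ be strategyproof on $\mathcal D^*$. Take $G_x$ and $\gamma_x$ from Lemma 4, and define $G(R,x)=G_x(M_x(R))$ for *all* $R\in\mathcal R^N$.

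**Step 1: $G$ is swap-monotone.** A swap of type $\tau=(i,x,y,L,S)$ can change $G$ only at $x$ and $y$. By Lemma 1, the loss of $x$ and the gain of $y$ depend only on $\tau$.

Choose $z\notin\{x,y\}$ and a swap of type $\tau$ in which all voters other than $i$ rank $z$ first. Then $z$ wins before and after the swap, so $G$ and $f$ agree at $x$ and $y$ in both profiles. Since $f$ is strategyproof, the loss of $x$ equals the gain of $y$ and is non-negative. We denote it by $\varphi(\tau)$.

**Step 2: All $\gamma_x$ are equal.** Call $\tau=(i,x,y,L,S)$ *pivotal* if $|S|=q(x,y)$. Such types exist for every pair $x,y$. Choose a swap of pivotal type $\tau$ in which all voters other than $i$ rank $x$ and $y$ in the first two places. Both alternatives beat all others, so $x$ wins before the swap and $y$ wins after it.

Under $f$, alternative $x$ therefore loses $\varphi(\tau)+\gamma_x$, and $y$ gains $\varphi(\tau)+\gamma_y$. These amounts are equal and non-negative. Hence all $\gamma_x$ have a common value $\gamma$, and

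$$f=G+\gamma\,\mathit{COND}\ \text{ on }\mathcal D^*,\qquad \varphi(\tau)+\gamma\ge0\ \text{ for all pivotal }\tau.\tag{2}$$

**Step 3: The decomposition.** By Step 1 and (2), $G(R,A)=1-\gamma$ for all profiles $R$. If all voters rank $x$ last, then $G(R,x)=F_x(\emptyset)\ge0$. Hence $G=(1-\gamma)g$ for a Gibbard SDS $g$, and $\gamma\le1$. If $\gamma\ge0$, then (2) is the required mixture.

If $\gamma<0$, put $G'=G+\gamma s$. A pivotal swap shifts one Copeland point from $x$ to $y$, and other swaps leave $s$ unchanged. So $G'$ is swap-monotone by (2). Moreover, $G'(R,x)=F_x(\emptyset)\ge 0$ if all voters rank $x$ last, and $G'(R,A)=1-|\gamma|\kappa$. Thus $G'=(1-|\gamma|\kappa)g'$ for a Gibbard SDS $g'$, and $|\gamma|\kappa\le1$. On $\mathcal D^*$, we obtain

$$f=G'+|\gamma|(s-\mathit{COND})=(1-|\gamma|\kappa)\,g'+|\gamma|\kappa\,\mathit{CAP}.$$

**Proof of Claim (2).** Gibbard SDSs are strategyproof on every domain. Conversely, let $f$ be strategyproof on $\mathcal D$, and apply the proof above to its restriction to $\mathcal D^*$. As $\mathcal D$ is anchored, (1) gives $f(R,x)=F_x(M_x(R))$ for all $R\in\mathcal D$ and $x\in A$.

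If $R\in\mathcal D\setminus\mathcal D^*$, all positions are losing, so $f(R)=G(R)$. Such a profile exists, and summing over the alternatives gives $1=1-\gamma$. Hence $\gamma=0$, and $f$ equals the Gibbard SDS $G$ on all of $\mathcal D$. ∎

The proof shows that, for every profile $R\notin\mathcal D^*$,

$$\gamma=1-\sum_{x\in A}F_x(M_x(R)).\tag{3}$$

Thus $\gamma=\gamma(f)$ is determined by $f$ and depends affinely on it. It equals $0$ for Gibbard SDSs, $1$ for $\mathit{COND}$, and $-1/\kappa$ for $\mathit{CAP}$. Neither of the two additional SDSs can therefore be omitted from Claim (1).

By Lemma 3, a Gibbard SDS is determined by its restriction to $\mathcal D^*$. So the strategyproof SDSs on $\mathcal D^*$ form two pyramids with the polytope of Gibbard SDSs as their common base. The segment between the apexes $\mathit{COND}$ and $\mathit{CAP}$ meets the base in the randomized Copeland rule $s/\binom m2$.

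**Remark 1.** Theorem 1 implies Theorems 1 and 2 of [3]. If a mixture is non-imposing, so is each component of positive weight. Since $\mathit{CAP}$ never assigns more than $2/(m+1)$ to an alternative, its weight is $0$. The Gibbard component, if present, is then a random dictatorship.

Similarly, a deterministic SDS coincides with each component of positive weight. A deterministic strategyproof rule on $\mathcal D^*$ with at least three outcomes is therefore either $\mathit{COND}$ or selects a fixed voter's favorite alternative in its range.

**Remark 2.** Brandt et al. [2, Theorem 4] showed that no strategyproof SDS on the full domain gives every Condorcet winner a probability above $2/m$. Let $n$ be odd, and let $f$ be a strategyproof SDS on $\mathcal D_C$ that always gives the winner at least $\alpha>2/m$. As $\mathit{CAP}$ gives the winner only $2/(m+1)$, Theorem 1 yields $\gamma(f)>0$ and $\alpha\le\gamma(f)+(1-\gamma(f))\frac2m$. Thus $f$ must execute the Condorcet rule with probability at least $\frac{\alpha m-2}{m-2}$. Mixtures of $\mathit{COND}$ and the randomized Copeland rule attain this bound.

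### 4.2 Results for the Condorcet domain with an even number of voters

If $n$ is even, no profile in $\mathcal D_C^a$ is a neighbor of a profile in $\mathcal D_C^b$ for $b\ne a$. The SDS can thus be chosen separately for each winner. It remains to determine what is possible within one of these subdomains.

**Theorem 2.** *Assume $n\ge4$ is even. An SDS $f$ on $\mathcal D_C$ is strategyproof if and only if, for every $a\in A$, there are a Gibbard SDS $g_a$ and a number $\lambda_a\ge0$ such that*

$$f(R)=(1+\lambda_a)\,g_a(R)-\lambda_a\,\delta_a\qquad\text{for all }R\in\mathcal D_C^a.$$

The formula defines an SDS exactly when $g_a(R,a)\ge\lambda_a/(1+\lambda_a)$ on $\mathcal D_C^a$. In other words, one may remove probability that $g_a$ guarantees to the winner and rescale.

**Proof.** If $f$ has this form, any two neighbors lie in the same $\mathcal D_C^a$, and $f(R)-f(R')=(1+\lambda_a)(g_a(R)-g_a(R'))$. So $f$ is strategyproof.

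Conversely, let $f$ be strategyproof, fix $a\in A$, and put $r=n/2-1$. For $x\ne a$, let $\Omega_x=\{M\subseteq P_x:|M^a|\le r\}$. This family is closed under taking subsets and contains every position that $x$ has in $\mathcal D_C^a$.

**Step 1: On $\mathcal D_C^a$, the probability of each $x\ne a$ is separable.** Let $M\in\Omega_x$, and let $Q$ be the set of profiles in which $x$ has position $M$ and all voters outside $M^a$ rank $a$ first. This is a non-empty product set contained in $\mathcal D_C^a$. From any profile in $\mathcal D_C^a$ with position $M$, we reach $Q$ by letting these voters raise $a$ one after another. By (1), $f(R,x)=F_x(M_x(R))$ on $\mathcal D_C^a$ for some function $F_x$ on $\Omega_x$.

Every square $(M;e,e')$ with $M\in\Omega_x$ is realized in $\mathcal D_C^a$. Indeed, we can choose a profile in $Q$ with the two required adjacencies, and the swaps leave $a$ in first place for the voters outside $M^a$.

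By Lemma 1, there is a separable function $G_x$ that agrees with $F_x$ on the lines in $\Omega_x$. Lemma 2 and induction on $|M|$ give $G_x=F_x$ on $\Omega_x$. Adding $\beta\max\{0,|M^a|-r\}$ to $G_x$ preserves both separability and this equality. Taking $\beta$ large, we may thus assume that

$$G_x(M)\ge G_x(M-(i,a))\quad\text{whenever }(i,a)\in M\text{ and }|M^a|>r.\tag{4}$$

**Step 2: $f$ has a swap-monotone extension.** For all $R\in\mathcal R^N$, define $G(R,x)=G_x(M_x(R))$ for $x\ne a$ and $G(R,a)=1-\sum_{x\ne a}G(R,x)$. Then $G=f$ on $\mathcal D_C^a$. Consider a swap of type $(i,x,y,L,S)$. It does not change $G$ outside $\{x,y,a\}$.

If $a\notin\{x,y\}$, the changes at $x$ and $y$ depend only on the type. This type occurs within $\mathcal D_C^a$, as we can let all other voters rank $a$ first. Hence $x$ loses a non-negative amount, $y$ gains the same amount, and the value of $a$ is unchanged.

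If $a\in\{x,y\}$, we may assume $y=a$ by reversing the swap. By the definition of $G$, alternative $a$ gains what $x$ loses. If $|S|>r$, this amount is non-negative by (4). If $|S|\le r$, the type occurs within $\mathcal D_C^a$, as we can let all other voters rank $a$ and $x$ in the first two places. So the amount is again non-negative.

**Step 3: Normalization.** For $x\ne a$, swap-monotonicity gives $G(R,x)\ge F_x(\emptyset)\ge0$. Choose $\lambda_a\ge0$ such that $G(R,a)+\lambda_a\ge0$ for all $R\in\mathcal R^N$. Then $g_a=(G+\lambda_a\delta_a)/(1+\lambda_a)$ is a swap-monotone SDS on $\mathcal R^N$. It is therefore a Gibbard SDS, and it represents $f$ as claimed. ∎

**Remark 3.** Positive values of $\lambda_a$ are needed for every $m\ge3$ and every even $n\ge4$. The following example adapts one given in [3] for $m=3$. Let $d_i$ select voter $i$'s favorite among $a,b,c$. On $\mathcal D_C^a$, each of $b$ and $c$ is this favorite for at most $n/2-1$ voters. Hence $f=\frac1{n-2}(\sum_i d_i-2\delta_a)$ is an SDS on $\mathcal D_C^a$, and it is strategyproof.

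Suppose a Gibbard SDS agrees with $f$ on $\mathcal D_C^a$. Compare the gain of $b$ when voter $i$ moves from $a,b,c,\dots$ to $b,a,c,\dots$ with its gain when $i$ moves from $c,a,b,\dots$ to $c,b,a,\dots$ For unilaterals and duples, the difference between these gains does not depend on the other voters. It equals $1/(n-2)$ when they rank $a$ first. The first gain is thus always at least $1/(n-2)$. Letting all voters make the first move raises the probability of $b$ by more than 1, a contradiction.

### 4.3 Results for arbitrary supersets

Claim (2) of Theorem 1 needs some hypothesis on the domain. For example, let $m=3$ and $n=7$, and add to $\mathcal D_C$ the profile in which three voters report $a,b,c$, two report $b,c,a$, and two report $c,a,b$. This profile is a single swap away from $\mathcal D_C$. However, all its neighbors in $\mathcal D_C$ have winner $a$, so choosing $a$ extends $\mathit{COND}$ to a strategyproof SDS.

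The exact hypothesis is a condition on a system of linear equations. Call a map $h:\mathcal D\to\mathbb R^A$ *balanced* if it satisfies the equations (1) and $h(R,A)=0$ for all $R\in\mathcal D$. Let $u$ denote the uniform lottery.

**Theorem 3.** *Let $\mathcal D\supseteq\mathcal D^*$ be an arbitrary domain. All strategyproof SDSs on $\mathcal D$ are mixtures of unilaterals and duples if and only if $h=0$ is the only balanced map on $\mathcal D$ whose restriction to $\mathcal D^*$ is a scalar multiple of $\mathit{COND}-u$.*

**Proof.** Assume that $h=0$ is the only such map, and let $f$ be strategyproof on $\mathcal D$. By the proof of Theorem 1, $f=(1-\gamma)g+\gamma\,\mathit{COND}$ on $\mathcal D^*$ for a Gibbard SDS $g$ and some $\gamma\in\mathbb R$. The map $h=f-(1-\gamma)g-\gamma u$ is balanced on $\mathcal D$ and equals $\gamma(\mathit{COND}-u)$ on $\mathcal D^*$. Hence $h=0$, which gives $\gamma=0$ and $f=g$.

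Conversely, let $h\ne0$ be balanced with $h=\eta(\mathit{COND}-u)$ on $\mathcal D^*$. Let $p$ be the Gibbard SDS with $p(R,x)$ proportional to $1+|M_x(R)|$. All its probabilities are positive, and each of its strategyproofness inequalities is strict unless $X$ is an upper contour set of both orders. Therefore $f=p+\varepsilon h$ is a strategyproof SDS on $\mathcal D$ for small $\varepsilon>0$.

By (3), the restriction of $f$ to $\mathcal D^*$ has $\gamma=\varepsilon\eta$. If $f$ were a Gibbard SDS, we would get $\eta=0$ and thus $f=p$ on $\mathcal D^*$. Two Gibbard SDSs that agree on $\mathcal D^*$ agree everywhere, which contradicts $h\ne0$. ∎

**Remark 4.** Theorem 3 does not list the strategyproof SDSs on supersets that violate its condition. Such a list would have to cover every domain whatsoever. Take any domain for $k$ voters, and add $k+3$ fixed voters for each of the orders $a,b,c,\dots$ and $b,c,a,\dots$ and $c,a,b,\dots$ In the resulting profiles, every alternative loses some comparison by a margin of at least 3. These profiles have no neighbors in $\mathcal D^*$, so any strategyproof SDS on the original domain can be used on them.

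## 5 Conclusion

We have determined all strategyproof SDSs on the Condorcet domain. For odd $n$, and for even $n$ with tie-breaking, restricting the full domain to the profiles with a winner adds one dimension to the set of strategyproof SDSs. The Condorcet rule is the extreme point in one direction, and the capped Copeland rule is the extreme point in the other. This dimension disappears on every anchored strict superset. For even $n$ without tie-breaking, the strategyproof SDSs are shifted and rescaled Gibbard SDSs, chosen separately for each winner.

We have not treated weak preferences or manipulation by groups. In particular, it remains to remove non-imposition from the characterization of group-strategyproof SDSs in [3].

## A Omitted Proofs

Throughout the appendix, $x$ is fixed and "position" means the position of $x$. A profile $R$ with position $M$ *favors* an alternative $w\ne x$ if the voters outside $M^w$ rank $w$ first and the voters in $M^w$ rank $w$ directly below $x$. In such a profile,

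$$N_R(w,x)=N\setminus M^w,\qquad N_R(w,v)=(N\setminus M^w)\cup M^v\quad\text{for }v\notin\{w,x\}.\tag{5}$$

Hence $w$ wins either in all profiles with position $M$ that favor it or in none of them.

**Proof of Lemma 3.** If $M$ is winning, the profiles with position $M$ form a non-empty product set contained in $\mathcal D^*$. Changing one voter at a time and using (1) shows that $f(\cdot,x)$ is constant on this set. So let $M$ be losing.

**Step 1: Some alternative $w$ wins when it is favored.** The set $B=\{w:|M^w|<q(x,w)\}$ of alternatives that beat $x$ is non-empty. If some $w\in B$ has $|N\setminus M^w|>n/2$, we take this $w$.

Otherwise, $n$ is even, and every $w\in B$ satisfies $|N\setminus M^w|=n/2$ and $w\rhd x$. Let $w$ be the $\rhd$-first member of $B$. When favored, $w$ beats every $v$ with $w\rhd v$, since $n/2$ voters rank it first. If $v\rhd w$, then $v\notin B$ and $v\rhd x$, so $|M^v|\ge n/2+1$. Thus $w$ also beats $v$ by (5).

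**Step 2: The probability of $x$ depends only on $M$.** Let $R,R'\in\mathcal D^*$ have position $M$ and winners $w,w'$. Raising the winner one voter at a time, without changing $M$, keeps the profile in $\mathcal D^*$. By (1), we may thus assume that $R$ favors $w$ and $R'$ favors $w'$.

The profiles with position $M$ that favor $w$ form a product set contained in $\mathcal D^*$, so $f(\cdot,x)$ is constant on them. The same holds for $w'$. This settles the case $w=w'$.

If $w\ne w'$, let $Q$ be the set of profiles with position $M$ in which every voter ranks $w$ and $w'$ as high as $M$ permits. We allow either order of the two when they are on the same side of $x$. In these profiles, the comparisons of $w$ and $w'$ with all other alternatives are still given by (5). So both beat all other alternatives, and one of them wins. Thus $Q$ is a product set contained in $\mathcal D^*$. It contains a profile that favors $w$ and one that favors $w'$, so $f(R,x)=f(R',x)$. ∎

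**Proof of Lemma 4.** Let $G_x$ be a separable function that agrees with $F_x$ on lines, and put $E=F_x-G_x$. Then $E$ vanishes on lines. By Lemma 2, $\square E$ vanishes on every square that is realized in $\mathcal D^*$. We show that $E$ is zero on losing sets and constant on winning sets.

**Step 1: $E(M)=0$ if $M$ is losing.** Subsets of losing sets are losing. By induction on $|M|$, it therefore suffices to realize one square $(M;e,e')$ for each losing $M$ that is not a line. Take $w$ as in Step 1 of the previous proof, and put $H=N\setminus M^w$.

First suppose that $|H|\ge q(w,v)$ for all $v\ne w$. Choose any independent entries $(i,y),(j,z)\in M$. Take a profile with position $M$ in which the voters in $H$ rank $w$ first, and in which $i$ and $j$ rank $y$ and $z$, respectively, directly below $x$. These requirements are compatible because they concern different sides of $x$. The swaps leave $w$ in first place for the voters in $H$, so $w$ wins in all four profiles.

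Otherwise, $n$ is even, $|H|=n/2$, and there is an alternative $v\rhd w$. As shown in the previous proof, $v\ne x$ and $|M^v|\ge n/2+1$. So there is a voter $j\in H\cap M^v$. Pick $i\in M^w$, which implies $i\ne j$. Take a profile with position $M$ that favors $w$ and in which $j$ ranks $v$ directly below $x$. In this profile $w$ wins. The swap of voter $i$ raises $w$, and the swap of voter $j$ does not involve $w$. Hence the square $(M;(i,w),(j,v))$ is realized.

**Step 2: Deleting an entry from a winning set.** Call column $y$ *tight* in $M$ if $|M^y|=q(x,y)$. We prove the following claim.

> Let $(j,z)\in M$ be such that $K=M-(j,z)$ is winning, and let $y$ be the $\rhd$-first alternative in $A\setminus\{x,z\}$. Assume that column $y$ is tight, and that $y\rhd z$ or $K^z\cap M^y\ne\emptyset$. Then $E(M)=E(K)$.

Since $|M^y|\ge2$, we can pick $i\in M^y\setminus\{j\}$. Take a profile with position $M$ that favors $y$, except that voter $j$ ranks $z$ directly below $x$, followed by $y$ if $j\in M^y$. We check that it realizes the square $(M;(i,y),(j,z))$.

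In the two profiles where $i$ has not swapped, the positions are $M$ and $K$, so $x$ wins. In the other two, $y$ beats $x$ because column $y$ is tight. Moreover, for each $v\notin\{x,y\}$, all voters in $(N\setminus M^y)\cup K^v$ prefer $y$ to $v$. Since $|K^v|\ge q(x,v)\ge n/2$, alternative $y$ beats $v$ if $n$ is odd or $y\rhd v$.

It remains to consider even $n$ and $v\rhd y$. Then $v=z$ by the choice of $y$, and there are two cases.

- If $y\rhd x$, then $z\rhd x$, so $|K^z|\ge n/2+1$.
- If $x\rhd y$, then $|N\setminus M^y|=n/2$, and $K^z\cap M^y$ supplies one more voter.

In both cases $y$ beats $z$. So $y$ wins in these two profiles, and the square is realized. The sets $M-(i,y)$ and $K-(i,y)$ are losing, so Step 1 gives $E(M)=E(K)$.

**Step 3: $E$ is constant on the minimal winning sets.** These are the sets in which all columns are tight. Let $K_1,K_2$ be two such sets that differ only by the exchange of one voter in column $z$, and define $y$ as in Step 2. Applying Step 2 twice to $M=K_1\cup K_2$ gives $E(K_1)=E(K_2)$, provided that $y\rhd z$ or column $y$ meets $K_1^z\cap K_2^z$.

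Let $z_0$ be the $\rhd$-first alternative in $A\setminus\{x\}$. If $z\ne z_0$, then $y=z_0\rhd z$. By repeated exchanges, we can thus replace any column other than $z_0$ by any set of the same size without changing $E$.

If $z=z_0$, then $K_1^z\cap K_2^z\ne\emptyset$ because these columns have at least two elements. We first replace column $y$, in both sets, by a tight column that meets this intersection, and then apply Step 2. Hence exchanges in column $z_0$ preserve $E$ as well. It follows that $E$ has a single value $\gamma_x$ on all minimal winning sets.

**Step 4: $E(M)=\gamma_x$ if $M$ is winning.** We use induction on $|M|$, with Step 3 as the base case.

Suppose two columns of $M$ are not tight, and choose independent entries $e,e'$ from them. All four sets of the square $(M;e,e')$ are winning, so any profile with position $M$ and the required adjacencies realizes it. Thus $E(M)=\gamma_x+\gamma_x-\gamma_x=\gamma_x$.

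Finally, suppose that $z$ is the only column that is not tight, and define $y$ as in Step 2. Since $|M^y|+|M^z|\ge n+1$, there is a voter $k\in M^y\cap M^z$. Choose $j\in M^z\setminus\{k\}$. Step 2 applies to $(j,z)$ and gives $E(M)=E(M-(j,z))=\gamma_x$. ∎
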